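\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}

\title[Generic exponential sums: a short proof]{A short proof of the Liu--Niu theorem on generic exponential sums in one variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} A short proof is given of the formula of Liu and Niu for the generic Newton polygon of the $L$-function of a one-variable Laurent polynomial. Each vertex, together with its Hasse polynomial, is read off from the rows of Dwork's matrix after a rescaling of the basis.

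\section{Introduction}

The aim of this paper is to compute the generic Newton polygon of a Laurent polynomial in one variable by the argument that proves the Hodge bound.

Fix a prime $p$ and positive integers $d,e$ prime to $p$, and put $D=\operatorname{lcm}(d,e)$. Fix also a nontrivial character $\psi:\F_p\to\overline{\Q}^{\times}$ and an embedding $\overline{\Q}\subset\overline{\Q}_p$. For $q=p^b$ and
$$f(x)=\sum_{i=-e}^{d}a_ix^i,\qquad \vec a=(a_{-e},\dots,a_d)\in\F_q^{d+e+1},\quad a_{-e}a_d\neq0,$$
put
$$S(r,f)=\sum_{x\in\F_{q^r}^{\times}}\psi(\Tr_{\F_{q^r}/\F_p}f(x)),\qquad
L(t,f)=\exp\Big(\sum_{r\geq1}S(r,f)\frac{t^r}{r}\Big).$$

\begin{theorem}[Weil \cite{We}; see also \cite{De}]\label{weil}
We have $L(t,f)=\prod_{i=1}^{d+e}(1-\alpha_it)$, where the $\alpha_i$ are algebraic integers of complex absolute value $\sqrt q$.
\end{theorem}

The $q$-adic Newton polygon of $L(t,f)$ is the convex polygon on $[0,d+e]$ which starts at the origin and has slopes $\ord_q\alpha_i$, where $\ord_qq=1$. It is the same for all $\vec a$ in some dense Zariski open subset of the coefficient space over $\overline{\F}_p$. This common value is the \emph{generic Newton polygon} of $[-e,d]$.

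Put
$$P_d(n)=\sum_{i=1}^n\Big\lceil\frac{pi-n}{d}\Big\rceil .$$
For polynomials of degree $d$, summed over the affine line, Zhu \cite{Zh} showed that the generic polygon tends to the Hodge polygon as $p$ grows. Blache and F\'erard \cite{BF} then showed that its height at $n$ is $P_d(n)/(p-1)$ when $p\geq3d$. The answer for Laurent polynomials combines two such functions.

\begin{definition}[\cite{LN}]
For $0<k<d+e$, let $I_k$ be the set of pairs of integers $(m,n)$ with
$$m+n+1=k,\quad 0\leq m<e,\quad 0\leq n<d,\quad -\frac1e\leq\frac me-\frac nd\leq\frac1d,$$
and put
$$P(k)=\min_{(m,n)\in I_k}\big(P_e(m)+P_d(n)\big).$$
Put $P(0)=0$ and $P(d+e)=(p-1)(d+e)/2$, and interpolate $P$ linearly. The \emph{arithmetic polygon} of $[-e,d]$ is the graph of $P/(p-1)$.
\end{definition}

\begin{theorem}[Liu--Niu {\cite[Theorem 1.9]{LN}}]\label{liu-niu}
For $p\geq3D$, the arithmetic polygon of $[-e,d]$ is its generic Newton polygon.
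\end{theorem}

Liu and Niu worked on Dwork's cohomology. Liu, Liu and Niu \cite{LLN} gave a proof on the chain level, which also covers $T$-adic sums. Moore and Zhu \cite{MZ} recently reached the range $p>2D$. The main work in all three papers is to bound from below the order of the term of a determinant belonging to an arbitrary permutation of an arbitrary set of $bk$ indices, and to decide when the bound is attained. This is done by case analysis in \cite[\S6]{LN}, by counting lemmas and induction in \cite[\S2]{LLN}, and by an exchange argument on cycles in \cite[\S2]{MZ}.

We shall see that this step can be dropped. For each vertex we multiply the basis vector $x^i$ by $\pi^{w(i)}$, where $\pi$ is Dwork's uniformizer and $w(i)$ is the least number of steps from $\{-e,\dots,d\}$ that lead from the interval $\{-m,\dots,n\}$ to $i$. By the triangle inequality, row $i$ of Dwork's matrix becomes divisible by $\pi^{w(pi)-w(i)}$, and the $k$ smallest of these exponents add up to exactly $P(k)$. The proof uses no cohomology and no restriction of scalars, and the convexity of the arithmetic polygon comes out as a corollary. We prove Theorem \ref{liu-niu} in the following form.

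\begin{theorem}\label{main}
Let $p>2D$. There is a nonzero polynomial $H$ over $\F_p$ such that, for every $q$ and every $f$ as above, the $q$-adic Newton polygon of $L(t,f)$ lies on or above the arithmetic polygon of $[-e,d]$, with equality if and only if $H(\vec a)\neq0$. In particular, the arithmetic polygon is the generic Newton polygon.
\end{theorem}

What is new is the choice of $w$ and the resulting proof. The range $p>2D$ is that of \cite{MZ}, and $H$ is, up to a constant, the polynomial of \cite{LLN}. Estimating a Fredholm determinant by its rows is the usual proof of the Hodge bound \cite{Dw,AS}. Isolating one minor by the Cauchy--Binet formula is also standard; see for instance \cite{MZ,Re}. The function $w$ plays the part of a dual solution of an assignment problem, as in \cite{Ku}. The only results we quote are Theorem \ref{weil} and the basic properties of Dwork's splitting function and of Fredholm determinants.

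In the rest of the paper $p>2D$.

\section{The arithmetic polygon}

This section contains the two facts about $P$ that we need. Put $\deg(i)=\max(i/d,-i/e)$, and list the values of $\deg$ on $\Z$, with multiplicity, as $\delta_1\leq\delta_2\leq\cdots$. No value occurs more than twice, and
$$0=\delta_1<\delta_2,\qquad \delta_{d+e-1}<\delta_{d+e}=1.$$

\begin{definition}
An integer $k$ with $0<k<d+e$ is a \emph{break} if $\delta_k<\delta_{k+1}$. For a break $k$ we put
$$A_k=\{i\in\Z\mid\deg(i)\leq\delta_k\},\quad
\mu_k^-=\lceil(p-1)\delta_k\rceil,\quad
\mu_k^+=\lfloor(p-1)\delta_{k+1}\rfloor.$$
\end{definition}

If $0<k<d+e$ and $k$ is not a break, then both $k-1$ and $k+1$ are breaks.

The last condition in the definition of $I_k$ says that $\deg(n)\leq\deg(-m-1)$ and $\deg(-m)\leq\deg(n+1)$. Since $\deg$ increases as one moves away from $0$, the intervals $\{-m,\dots,n\}$ with $(m,n)\in I_k$ are exactly the sets of $k$ integers with degrees $\delta_1,\dots,\delta_k$. So for a break $k$ the set $I_k$ has a single element $(m,n)$, and
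$$A_k=\{-m,\dots,n\},\qquad P(k)=P_e(m)+P_d(n).$$

\begin{lemma}\label{polygon}
Let $0<k<d+e$.
\begin{enumerate}
\item If $k$ is a break, then $\mu_k^-<\mu_k^+$.
\item If $k$ is not a break, then $P$ is linear on $[k-1,k+1]$, with slope $\mu_{k-1}^+$ or $\mu_{k+1}^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The interval $[(p-1)\delta_k,(p-1)\delta_{k+1}]$ has length at least $(p-1)/D\geq2$, so it contains two integers.

(2) Write $\delta=\delta_k=\delta_{k+1}=m/e=n/d$, with $0<\delta<1$. Then
$$I_{k-1}=\{(m-1,n-1)\},\quad I_k=\{(m-1,n),(m,n-1)\},\quad I_{k+1}=\{(m,n)\}.$$
We must therefore show that $P_d(n)-P_d(n-1)$ and $P_e(m)-P_e(m-1)$ are equal, and that their value is $\lfloor(p-1)\delta\rfloor$ or $\lceil(p-1)\delta\rceil$. Subtracting term by term gives the slope formula used in \cite{LLN,MZ}:
$$P_d(n)-P_d(n-1)=\lceil(p-1)\delta\rceil-\#\{0<i<n\mid pi\equiv n \bmod d\}.$$
Choose $p'$ with $pp'\equiv1\bmod D$, and let $\delta'$ be the fractional part of $p'\delta$. The only solution of $pi\equiv n\bmod d$ with $0<i<d$ is $i=d\delta'$. Hence the count is $1$ if $\delta'<\delta$, and $0$ otherwise. It depends only on $\delta$, so it is the same for $(m,e)$ as for $(n,d)$. Finally, if $(p-1)\delta$ is an integer, then the solution is $i=n$ and the count is $0$.
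\end{proof}

\section{The Hasse polynomial}

In this section the $a_i$ are indeterminates over $\F_p$. We write $[x^i]g$ for the coefficient of $x^i$ in $g$.

Let $k$ be a break, with $A_k=\{-m,\dots,n\}$. Put
\begin{equation}\label{h}
h(i)=\begin{cases}\lceil(pi-n)/d\rceil,&0<i\leq n,\\ 0,&i=0,\\ \lceil(-pi-m)/e\rceil,&-m\leq i<0.\end{cases}
\end{equation}
These numbers add up to $P(k)$, and $0<h(i)<p$ for $i\neq0$.

\begin{definition}
For a break $k$, put
$$H_k=\det(M_{ij})_{i,j\in A_k},\qquad M_{ij}=[x^{pi-j}]f^{h(i)}.$$
The \emph{Hasse polynomial} $H\in\F_p[a_{-e},\dots,a_d]$ is the product of the $H_k$ over all breaks.
\end{definition}

\begin{theorem}\label{nonzero}
Each $H_k$ is nonzero.
\end{theorem}

The proof is a cofactor form of the extremal monomial argument of \cite{Zh,BF}.

\begin{proof}
We may set $a_d=a_{-e}=1$. For $0<i\leq n$ put $\rho_i=pi-dh(i)$. Then $n-d<\rho_i\leq n$, and the $\rho_i$ are distinct because they are distinct modulo $d$. With $y=1/x$ and $l=j-\rho_i<d$, the entry $M_{ij}$ is the coefficient of $y^l$ in $(1+a_{d-1}y+a_{d-2}y^2+\cdots)^{h(i)}$. Thus
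$$M_{ij}=\begin{cases}0,&l<0,\\ 1,&l=0,\\ h(i)a_{d-l}+(\text{a polynomial in the }a_{d-s},\ 0<s<l),&l>0.\end{cases}$$
So the positive rows involve only variables of positive index. By symmetry the negative rows involve only variables of negative index. Row $0$ is constant.

For $u=n,n-1,\dots,1$ in turn, we delete the last column $u$ and one positive row, so that the old determinant is nonzero if the new one is. Before the step, all remaining positive rows have $\rho_i\leq u$.

If one of them has $\rho_i=u$, it is the row $(0,\dots,0,1)$, and we delete it. Otherwise we delete the one with the least $\rho_i$. In this case, with $l=u-\rho_i$, the variable $a_{d-l}$ occurs in no remaining entry except $M_{iu}$. Its coefficient in the old determinant is therefore $\pm h(i)$ times the new determinant. In both cases the positive rows that are left have $\rho_i\leq u-1$, so we can continue.

We arrive at $(M_{ij})_{-m\leq i,j\leq0}$. The same procedure, with $x$ and $1/x$ interchanged, removes the negative rows and columns. It leaves $M_{00}=1$.
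\end{proof}

\begin{remark}
The explicit polynomial in \cite[Definition 3.3]{LN} is different from $H$ and needs correction, because \cite[Lemmas 5.2 and 5.3]{LN} keep only one monomial of each leading coefficient. For $(d,e,p)=(3,1,11)$ that definition gives a constant times $a_{-1}a_1a_3^3$, whereas $H=-a_3^{12}(4a_1a_3+6a_2^2)$. The missing monomials are present in \cite{LLN}.
\end{remark}

\section{Dwork's trace formula}

The material of this section is classical \cite{Dw,Se}. Let $E(t)=\exp(\sum_{i\geq0}t^{p^i}/p^i)\in\Z_p[[t]]$ be the Artin--Hasse series, and let $\pi$ be the uniformizer of $\Z_p[\psi(1)]$ with $E(\pi)=\psi(1)$. A hat denotes the Teichm\"uller lift. Dwork's splitting identity is
\begin{equation}\label{split}
\prod_{l=0}^{s-1}E(\pi\hat z^{p^l})=\psi(\Tr_{\F_{p^s}/\F_p}z),\qquad z\in\F_{p^s}.
\end{equation}
Let $\Z_q$ be the unramified extension of $\Z_p$ with residue field $\F_q$, and let $\sigma$ be the Frobenius automorphism of $\Z_q[\pi]$ fixing $\pi$. We have $\ord_\pi q=b(p-1)$. Put
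$$E_f(x)=\prod_{i=-e}^dE(\pi\hat a_ix^i)=\sum_{i\in\Z}\gamma_ix^i,\qquad \hat f(x)=\sum_{i=-e}^d\hat a_ix^i.$$
Expand the product formally in powers of $\pi$. The coefficient of $\pi^r$ lies in $\Z_q[x^{\pm1}]$ and involves only the $x^i$ with $\deg(i)\leq r$. For $r<p$ it equals $\hat f^r/r!$, since $E(t)\equiv\exp(t)\bmod t^p$. Hence
\begin{equation}\label{order}
\ord_\pi\gamma_i\geq\lceil\deg(i)\rceil,
\end{equation}
and
\begin{equation}\label{leading}
\gamma_i\equiv\frac{\pi^r}{r!}[x^i]\hat f^r \bmod \pi^{r+1}\qquad\text{if }0\leq r\leq\lceil\deg(i)\rceil\text{ and }r<p.
\end{equation}

Write
$$C(t)=\prod_{l\geq0}L(q^lt,f)=\sum_{r\geq0}(-1)^rc_rt^r.$$
We state the trace formula in a way that leaves the scaling of the basis free.

\begin{theorem}[Dwork]\label{trace}
Let $w:\Z\to\Z$ be any function such that the matrix
$$B=(B_{ij})_{i,j\in\Z},\qquad B_{ij}=\pi^{w(j)-w(i)}\gamma_{pi-j},$$
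has integral entries and $\inf_j\ord_\pi B_{ij}\to\infty$ as $|i|\to\infty$. Then
\begin{equation}\label{minors}
c_r=\sum_{J_0,\dots,J_{b-1}}\ \prod_{l=0}^{b-1}\det(B_{J_{l+1},J_l})^{\sigma^l}.
\end{equation}
Here the $J_l$ run over the $r$-element subsets of $\Z$, $J_b=J_0$, and $B_{J,J'}$ is the submatrix with rows $J$ and columns $J'$.
\end{theorem}

\begin{proof}
The matrix $G=B^{\sigma^{b-1}}\cdots B^{\sigma}B$ is completely continuous. By \cite{Se}, its Fredholm determinant $\det(1-tG)$ equals $\exp(-\sum_{r\geq1}\Tr(G^r)t^r/r)$, and the coefficient of $(-t)^r$ in it is the sum of the principal $r\times r$ minors of $G$. The $(i,i)$ entry of $G^r$ is the coefficient of $x^{(q^r-1)i}$ in $\prod_{l=0}^{br-1}E_f^{\sigma^l}(x^{p^l})$. Summing this product over the $(q^r-1)$-th roots of unity and using \eqref{split}, we get $S(r,f)=(q^r-1)\Tr(G^r)$. So $\det(1-tG)=C(t)$, and \eqref{minors} is the Cauchy--Binet formula.
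\end{proof}

Let $N$ be the function whose graph is the lower convex hull of the points
$$Q_r=(r,\ b^{-1}\ord_\pi c_r),\qquad r\geq0.$$

\begin{lemma}\label{LC}
On $[0,d+e]$, the graph of $N/(p-1)$ is the $q$-adic Newton polygon of $L(t,f)$. Moreover $N(d+e)=P(d+e)$.
\end{lemma}

\begin{proof}
The slopes of $N/(p-1)$ are the numbers $l+\ord_q\alpha_i$ with $l\geq0$. Both $\alpha_i$ and $\bar\alpha_i=q/\alpha_i$ are algebraic integers, so $0\leq\ord_q\alpha_i\leq1$. Hence the first $d+e$ slopes are the $\ord_q\alpha_i$. The product $\alpha=\prod\alpha_i$ lies in $\Q(\psi(1))$, which has only one prime above $p$. So $\ord_q\alpha=\ord_q\bar\alpha=(d+e)/2$.
\end{proof}

\section{Row estimates}

We now choose the scaling. Fix a break $k$, write $A=A_k=\{-m,\dots,n\}$, and put
$$w(i)=\min_{j\in A}\lceil\deg(i-j)\rceil=
\begin{cases}\lceil(i-n)/d\rceil,&i\geq0,\\ \lceil(-i-m)/e\rceil,&i\leq0.\end{cases}$$
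The two expressions agree on $A$, where both vanish, because $n<d$ and $m<e$. Put
$$h(i)=w(pi)-w(i),\qquad i\in\Z.$$
This extends \eqref{h}. Let $B$ be the matrix attached to $w$ in Theorem \ref{trace}.

\begin{lemma}\label{rows}
The following hold.
\begin{enumerate}
\item $\ord_\pi B_{ij}\geq h(i)$ for all $i,j\in\Z$.
\item $\lfloor(p-1)\deg(i)\rfloor\leq h(i)\leq\lceil(p-1)\deg(i)\rceil$ for all $i\in\Z$. In particular, $h\leq\mu_k^-$ on $A$ and $h\geq\mu_k^+$ outside $A$.
\item $\ord_\pi\det B_{A,A}=P(k)$ if and only if $H_k(\vec a)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $\deg$ is a maximum of linear forms, so it is subadditive, and so is $\lceil\deg\rceil$. Therefore
\begin{equation}\label{triangle}
w(pi)\leq\lceil\deg(pi-j)\rceil+w(j).
\end{equation}
Now apply \eqref{order}.

(2) The number $h(i)$ has the form $\lceil z+(p-1)\deg(i)\rceil-\lceil z\rceil$.

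(3) For $i,j\in A$ we have $B_{ij}=\gamma_{pi-j}$, and \eqref{triangle} reads $h(i)\leq\lceil\deg(pi-j)\rceil$. By \eqref{leading}, $h(i)!\,\pi^{-h(i)}B_{ij}$ reduces modulo $\pi$ to $M_{ij}(\vec a)$. Take determinants, and recall that $\sum_{i\in A}h(i)=P(k)$.
\end{proof}

By (1) and (2), the matrix $B$ satisfies the hypothesis of Theorem \ref{trace}.

\section{The generic polygon}

Theorem \ref{main} will be deduced from the following statement about a single break.

\begin{theorem}\label{vertex}
Let $k$ be a break.
\begin{enumerate}
\item $N(r)\geq P(k)+\mu(r-k)$ for all $r\geq0$ and all real $\mu\in[\mu_k^-,\mu_k^+]$.
\item $N(k)=P(k)$ if and only if $H_k(\vec a)\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{rows}(2), $h-\mu$ is at most $0$ on $A$ and at least $0$ outside $A$. So its sum over a finite set $J\subset\Z$ is least for $J=A$. With Lemma \ref{rows}(1), this gives
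\begin{equation}\label{support}
\ord_\pi\det B_{J,J'}\geq\sum_{i\in J}h(i)\geq P(k)+\mu(r-k)
\end{equation}
for all $r$-element sets $J$ and $J'$. By \eqref{minors}, every $Q_r$ lies on or above the line of slope $\mu$ through $(k,P(k))$. This proves (1).

By Lemma \ref{polygon}(1) we may take $\mu_k^-<\mu<\mu_k^+$. Then the second inequality in \eqref{support} is strict unless $J=A$. So the $Q_r$ with $r\neq k$ lie strictly above the line. The point $(k,N(k))$ is a convex combination of at most two of the $Q_r$. Hence $N(k)=P(k)$ if and only if $\ord_\pi c_k=bP(k)$. In the sum \eqref{minors} for $c_k$, every term in which some $J_l$ differs from $A$ has order greater than $bP(k)$. The remaining term has order $b\ord_\pi\det B_{A,A}$. So (2) follows from Lemma \ref{rows}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{nonzero}, $H$ is nonzero. By Lemma \ref{LC}, it remains to compare $N(k)$ with $P(k)$ for the integers $0<k<d+e$.

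If $k$ is a break, then $N(k)\geq P(k)$ by Theorem \ref{vertex}(1). If it is not, Lemma \ref{polygon}(2) gives
$$P(k)=P(k-1)+\mu_{k-1}^+\qquad\text{or}\qquad P(k)=P(k+1)-\mu_{k+1}^-.$$
Theorem \ref{vertex}(1), applied to the break $k-1$ or $k+1$ respectively, again gives $N(k)\geq P(k)$.

By Theorem \ref{vertex}(2), $N$ and $P$ agree at all breaks if and only if $H(\vec a)\neq0$. If they do, they also agree at every other $k$, since the convexity of $N$ and Lemma \ref{polygon}(2) give
\[2N(k)\leq N(k-1)+N(k+1)=P(k-1)+P(k+1)=2P(k).\qedhere\]
\end{proof}

We also recover the description of the arithmetic polygon in \cite[Theorem 2.1]{LN}.

\begin{corollary}
The arithmetic polygon is convex, and its interior vertices lie exactly over the breaks.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, $P=N$ on $[0,d+e]$ for some $f$, so $P$ is convex. At a break it has supporting lines of two different slopes, by Theorem \ref{vertex}(1). Around any other integer in $(0,d+e)$ it is linear, by Lemma \ref{polygon}(2).
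\end{proof}

\end{document}
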